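# Active Anomaly Detection Within a Constant of the Optimal Delay, Uniformly in the Number of Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** One of $M$ processes is anomalous, $K$ processes can be probed at a time, each time step costs $c$, and a wrong declaration costs one. Cohen and Zhao showed that their deterministic DGF policy attains the minimal Bayes risk up to a factor $1+o(1)$ as $c\to0$ with $M$ and $K$ fixed. We prove an additive bound that is uniform in the size of the system. The DGF selection rule, initialized with the prior and combined with a posterior stopping rule, is within $Cc$ of the minimal risk. The constant $C$ does not depend on $M$, $K$ or $c$ as long as $K/M$ is bounded away from one. We determine the minimal risk to the same accuracy. With no restriction on $K$, the excess risk is at most $Cc\log M$.

***Index Terms*—** Sequential detection, anomaly detection, dynamic search, active hypothesis testing, non-asymptotic bounds.

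## I. Introduction

A target is hidden in one of $M$ cells. At each time a decision maker probes $K$ cells. A probed cell returns a sample from a density $g$ if it holds the target, and from a density $f$ otherwise. The decision maker chooses the cells adaptively, decides when to stop, and names a cell. The Bayes risk $R$ is the error probability plus $c$ times the expected delay.

### A. Beyond First-Order Optimality

Cohen and Zhao [1] treated this problem as a case of Chernoff's active hypothesis testing [2]. Their main theorem states that, for fixed $M$ and $K$,
$$R_{\rm DGF}\sim\inf_\Gamma R(\Gamma)\sim\frac{c\log(1/c)}{I^*(M,K)}\qquad\text{as }c\to0,\tag{1}$$
with an explicit rate $I^*(M,K)$. This accounts for the time needed to confirm the target once it has been found. In a large system, finding it takes time of order $M/K$, which can far exceed $\log(1/c)$. Relation (1) says nothing about that part of the delay.

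### B. Main Results

We study the policy that probes the $K$ most likely cells and stops when the posterior odds of some cell reach $1/c$. For $K\le\kappa M$, with any fixed $\kappa<1$, its risk exceeds the minimum by at most the cost of a constant number of time steps (Theorem 1).

We also evaluate the minimum. Under the uniform prior,
$$\inf_\Gamma R(\Gamma)=c\left[\gamma\,\frac MK+\frac{\log(1/c)+\theta^{-1}\log M}{I^*(M,K)}+O(1)\right]$$
whenever $K\le M/\log M$ or $c\le M^{-A}$, for a constant $A$. Here $\gamma$ is an explicit functional of $f$ and $g$, the exponent $\theta\in(0,1]$ solves a scalar equation, and $O(1)$ is uniform in $M$, $K$ and $c$. In the remaining range, the middle term is replaced by the mean passage time of a single random walk.

For arbitrary $K$, the excess is at most the cost of $O(\log M)$ steps (Theorem 2). We expect a constant to suffice here too, but we have not proved this when $K/M\to1$ with $K<M$.

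### C. Related Work

First-order optimality for general finite models was established in [2], [3]. Naghshvar and Javidi [4] gave non-asymptotic bounds and allowed the number of hypotheses to grow. First-order results for anomaly detection with heterogeneous processes, general sampling constraints and composite hypotheses appear in [5]–[7].

Additive optimality has been studied for a fixed model. Lorden [8] showed that posterior-threshold stopping is within $O(c)$ of optimal when there is no control, and our Lemma 2 is a uniform version of that idea. Keener [9] and Lalley and Lorden [10] studied such refinements with control. Liu and Song [11] obtained them for fully observed data streams. The constants in these results may depend on the number of hypotheses. For fixed-horizon verification with one probe, Kartik, Nayyar and Mitra [12] split the log-odds into an average log-likelihood ratio and an imbalance term. We use the same splitting.

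Exact results are available in special single-probe models. Following the leader among Brownian channels goes back to [13], [14]. It can fail for non-uniform priors [15], and its optimality for the uniform prior is shown in [16]. Myopic sampling is optimal in the single-play bandit with one good arm [17], [18], and in the search among infinitely many independent populations [19]. Our Lemma 1 is an approximate multiple-play counterpart of [17], [18], proved by integrating over thresholds in the spirit of Whittle [20]. To our knowledge, no earlier work bounds the excess risk uniformly in $M$ for general $f$, $g$ and multiple probes.

### D. Organization

Section II formulates the problem. Section III presents the policy and the main theorem, and Section IV treats the remaining values of $K$ and $M$. Section V gives examples and Section VI concludes. The proofs are in the Appendix.

## II. System Model and Problem Formulation

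### A. System Model

Hypothesis $H_m$ states that the target is in cell $m$. It has prior probability $\pi_m$, and $\max_m\pi_m\le\rho\min_m\pi_m$ for a fixed $\rho$. Observations are independent given the hypothesis. We write $\mathbf E_m$ for expectation under $H_m$, and $\mathbf E=\sum_m\pi_m\mathbf E_m$.

The densities $f\ne g$ are mutually absolutely continuous, with log-likelihood ratio (LLR) $\ell=\log(g/f)$. As in the proofs of [1], $\ell$ has a finite moment generating function near zero under both densities. Equivalently, for some $\eta_0>0$,
$$\varphi(u)\triangleq\mathbf E_fe^{u\ell}<\infty\qquad\text{for }-\eta_0\le u\le1+\eta_0.\tag{2}$$

Let $a=D(g\|f)$, $b=D(f\|g)$ and $n=M-1$. Except in Proposition 1, we assume
$$a\ge b/n.\tag{3}$$
This is the case in which DGF probes the $K$ leading cells. It holds for all but finitely many $M$.

### B. Objective

A policy $\Gamma$ consists of a possibly randomized selection rule, a stopping time $\tau$ and a decision. Its risk is $R(\Gamma)=P_e+c\,\mathbf E\tau$, where $P_e$ is the error probability. We consider all $c>0$ with
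$$c\,(M/K+\log M)\le c_0,\tag{4}$$
where $c_0$ is a small constant depending on $f,g,\rho$. Outside this range the minimal risk is bounded away from zero (Remark 1).

### C. Notations

Let
$$L=\log\frac1c,\qquad v=\frac{(K-1)b}{n},\qquad I=I^*(M,K)=a+v.$$
Let $S$ and $W$ be random walks from $0$ whose increments are distributed as $\ell$ under $f$ and under $g$, respectively. For $K<M$, define $\theta\in(0,1]$ and $J$ by
$$\varphi(\theta)e^{\theta v}=1,\qquad J(x)=\frac{x+\theta^{-1}\log M}{I}.\tag{5}$$

Let $\nu(x)=\mathbf E\inf\{r\ge0:xe^{S(r)}\le1\}$ and $\nu_0=\int_0^1\nu(1/z)\,dz$. The *search cost* of a prior $\pi$ is
$$V(\pi)=\frac1{2\nu_0}\int_0^\infty\Big(\sum_{j=1}^M\nu(\pi_j/z)\Big)^2dz.\tag{6}$$
Put $\gamma=(2\nu_0)^{-1}\int_0^1\nu(1/z)^2dz$. Then $V=\gamma M$ for the uniform prior. In general $\gamma M/\rho\le V(\pi)\le\gamma M$, by monotonicity and the Cauchy–Schwarz inequality.

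Finally, let $B_t(r)=S(r)+v\min(r,t)$ and $q_t(x)=\mathbf P(\sup_{r\ge0}B_t(r)>x)$. Define
$$h(t)=\inf\{x\ge0:q_t(x)\le1/M\},\qquad\sigma(x)=\inf\{k\ge0:W(k)+vk\ge x+h(k)\}.\tag{7}$$

## III. The DGF Rule With Posterior Stopping

### A. The Policy

The *index* $X_j(t)$ of cell $j$ is $\log\pi_j$ plus the sum of its LLRs observed up to time $t$. At time $t+1$, the *top-$K$ rule* probes the $K$ cells with the largest indices, breaking ties by cell number. The policy $\Gamma^*$ uses this rule, stops at
$$\tau^*=\inf\Big\{t:\ \max_m\Big[X_m(t)-\log\sum_{j\ne m}e^{X_j(t)}\Big]\ge L\Big\},\tag{8}$$
and declares the maximizing cell. Its error probability is at most $c$. We denote its risk by $R^*$.

### B. Performance Analysis

**Theorem 1 (uniform additive optimality).** *Fix $\kappa<1$. There are constants $C$ and $A$, depending only on $f,g,\rho,\kappa$, such that under (2)–(4) and for all $K\le\kappa M$,*
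$$c\Big[\frac{V(\pi)}K+\mathbf E\sigma(L)-C\Big]\le\inf_\Gamma R(\Gamma)\le R^*\le c\Big[\frac{V(\pi)}K+\mathbf E\sigma(L)+C\Big].\tag{9}$$
*If $K\le M/\log M$ or $c\le M^{-A}$, then (9) also holds with $J(L)$ in place of $\mathbf E\sigma(L)$.*

In particular, no policy with error probability at most $c$ is faster on average than $\Gamma^*$ by more than $2C+1$ steps.

*Proof.* The full proof is in Appendices A and B. In outline, the delay has two parts.

The first part consists of the steps at which the target is not probed. Lemma 1 shows that their minimal expected number is $V(\pi)/K+O(1)$, and that the top-$K$ rule attains it.

The second part is the time the target needs to outweigh all normal cells together. Lemma 6 shows that no rule brings the log of their total weight much below $h(t)-vt$ by time $t$. Lemma 8 shows that the top-$K$ rule reaches this value. The target must therefore cross the boundary in (7), which takes $\sigma(L)$ probes. ∎

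### C. Comparison With the DGF Policy

Under the uniform prior, the top-$K$ rule is exactly the selection rule of [1]. The stopping rule of [1] compares the leader with the runner-up only, and its error guarantee is $(M-1)c$. Rule (8) compares the leader with all other cells together, which removes the factor $M-1$.

For fixed $M$, Theorem 1 reduces the remainder in (1) from $o(c\log(1/c))$ to $O(c)$. Its main content is that the same remainder holds when $M$ and $K$ vary with $c$.

## IV. Extension to the Remaining Parameter Ranges

### A. Nearly Full Observation

As $K/M\to1$, the exponent $\theta$ tends to zero and the constants in our proof of Theorem 1 diverge. A different argument covers this range.

**Theorem 2.** *There is a constant $C$, depending only on $f,g,\rho$, such that under (2)–(4) and for all $1\le K\le M$,*
$$R^*\le\inf_\Gamma R(\Gamma)+Cc\log M.$$
*For $K=M$, the factor $\log M$ can be dropped.*

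*Proof.* See Appendix C. ∎

### B. Small Systems

When (3) fails, $M<1+b/a$ is bounded, and DGF probes the cells ranked $2$ to $K+1$ by their LLR sums. We record the following for completeness.

**Proposition 1.** *Assume (2), (4), $a<b/n$ and $K\le M-2$. The selection rule of [1] with the stopping rule (8) has risk at most $\inf_\Gamma R(\Gamma)+Cc$.*

*Proof.* See Appendix D. ∎

We make no claim for $K=M-1$ when (3) fails.

## V. Examples

*Binary observations.* Let $f$ and $g$ be Bernoulli with means $p<1/2$ and $1-p$, and let $\Delta=\log\frac{1-p}p$. Then $\nu(x)=\lceil\Delta^{-1}\log x\rceil/(1-2p)$ for $x>1$, which gives $\gamma=\frac1{2(1-2p)^2}$. For the uniform prior and $K\le\min(M/2,M/\log M)$,
$$\frac{\inf_\Gamma R(\Gamma)}c=\frac M{2K(1-2p)^2}+\frac{\log(M/c)}{I}+O(1).$$

*Gaussian observations.* For a shift in mean, $\log\varphi(u)=-bu(1-u)$, so $\theta=\frac{M-K}{M-1}$. The numerator of $J(L)$ is then $\log\frac1c+\frac{M-1}{M-K}\log M$.

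## VI. Conclusion

Probing the most likely cells is optimal to within a constant number of steps, whatever the number of cells, provided a fixed fraction of them is left unprobed at each time. The minimal risk is the sum of an explicit search cost and a one-dimensional passage time. It remains open whether the factor $\log M$ in Theorem 2 can be removed for every $K$.

## VII. Appendix

Below, $C$ and $\epsilon$ are positive constants that may change from line to line. They depend only on $f,g,\rho$, and in Appendix B also on $\kappa$. The constant $M_0$ is large. A variable $\zeta$ has an *exponential tail* if $\mathbf P(\zeta>x)\le Ce^{-\epsilon x}$. "With high probability" (w.h.p.) means with probability at least $1-CM^{-20}$.

We use three standard consequences of the Chernoff bound. They concern processes whose increments have a uniformly bounded conditional exponential moment.

- **(P1)** If the drift is at least $\mu\in(0,1]$, the expected number of visits to any unit interval is at most $C/\mu^2$. Summing over intervals, the overshoot of any level above the starting point exceeds $x$ with probability at most $C\mu^{-2}e^{-\epsilon x}$.
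- **(P2)** A martingale with $N$ increments moves by more than $x$ with probability at most $2\exp(-\epsilon\min(x^2/N,x))$.
- **(P3)** For a stopping time $k$ of $W$, the variable $\beta_k=\sup_{i\ge0}[ai/2-W(k+i)+W(k)]$ has an exponential tail.

### A. Preliminaries

Under $H_m$, let $W(k)$ be the sum of the target's first $k$ LLRs. For each normal cell $j$ and each $t\in\mathbb Z$, draw an independent LLR $\ell_j(t)$ under $f$, revealed only if $j$ is probed at time $t$. Except in Lemmas 1 and 2, $j$ ranges over the $n$ normal cells.

A *miss* is a step at which the target is not probed. Let $U(t)$ count the misses up to time $t$, and put $N(t)=t-U(t)$. Define
$$\bar X=\frac1n\sum_jX_j,\quad\Lambda=\log\sum_je^{X_j},\quad\Omega=\max_j|X_j-\bar X|,\quad\Phi=X_m-\bar X,\quad Z=X_m-\Lambda.$$
Then $\Phi-\Omega-\log n\le Z\le\Phi-\log n$. Let $T_L=\inf\{t:Z(t)\ge L\}$. Since $\tau^*\le T_L$, we have $R^*\le c(\mathbf ET_L+1)$ under the top-$K$ rule.

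The drift of $\Phi$ is $Kb/n$ at a miss and $I$ otherwise. Hence, for every integrable stopping time $T$,
$$I\,\mathbf E_mT=\mathbf E_m\Phi(T)-\Phi(0)+(a-b/n)\,\mathbf E_mU(T).\tag{10}$$
The process $e^\Lambda$ is a martingale, even given $W$. So, given $W$ and the past at time $t$,
$$\mathbf P_m\Big(\sup_{s\ge t}\Lambda(s)>\Lambda(t)+x\Big)\le e^{-x}.\tag{11}$$
The target's $k$th probe occurs by time $k+U(\infty)$. Thus (11) and (P3) give, from any initial state,
$$\mathbf E_mT_L\le\mathbf E_mU(\infty)+C\big(1+(L-Z(0))^+\big).\tag{12}$$

For $K<M$, let $\lambda(t)$ be the $(K+1)$th largest of all $M$ indices. Under the top-$K$ rule $\lambda$ is nonincreasing, because $M-K$ indices that are at most $\lambda(t)$ do not move.

**Lemma 1.** *(a) The top-$K$ rule, started from any prior $p$, has $\mathbf EU(\infty)\le V(p)/K$. If some $p_i\ge1-\eta$, then also $\mathbf EU(\infty)\le C(1+M\eta)/K$.*

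*(b) Every selection rule started from $\pi$ has $\mathbf EU(\infty)\ge V(\pi)/K-C$.*

*Proof.* Let $w_j=e^{X_j}$, and let $\mathbf E_0$ denote expectation when all $M$ cells are normal. If $\mathcal A$ is the set probed at time $t+1$, a change of measure shows that this step is a miss with probability $\mathbf E_0\sum_{j\notin\mathcal A}w_j(t)$.

The function $\nu$ vanishes on $(0,1]$ and is at most $C(1+\log x)$ for $x>1$. The difference $\nu(x)-\mathbf E_f\nu(xe^\ell)$ equals $1$ for $x>1$ and is at most $0$ otherwise. By scaling,
$$\int_0^\infty\nu(w/z)\,dz=\nu_0w,\qquad\int_0^\infty\nu(w/z)^2dz=2\gamma\nu_0w.$$

(a) We may assume $K<M$. Put
$$Q(t)=\frac1{\nu_0}\int_0^{e^{\lambda(t)}}\sum_{i<j}\nu(w_i(t)/z)\,\nu(w_j(t)/z)\,dz.$$
For $z<e^{\lambda(t)}$, each probed factor decreases in mean by exactly $1$, independently of the others. Each unprobed cell has $w_j\le e^{\lambda(t)}$. Hence a pair $i\in\mathcal A$, $j\notin\mathcal A$ lowers the mean of $Q$ by $w_j$, and no pair raises it. The range of integration can only shrink. Therefore $K\,\mathbf EU(\infty)\le Q(0)\le V(p)$.

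By Cauchy–Schwarz, $Q(0)\le2\gamma\sum_{i<j}\sqrt{p_ip_j}$. This is at most $2\gamma(\sqrt{M\eta}+M\eta)$ if some $p_i\ge1-\eta$.

(b) Let $\mathcal N(z)=\sum_j\nu(\pi_j/z)$. Each probe lowers the mean of $\sum_j\nu(w_j/z)$ by at most $1$, so
$$\mathbf E_0\sum_j\nu(w_j(t)/z)\ge(\mathcal N(z)-Kt)^+.$$
Integrate over $0<z<\pi_{\max}$ and divide by $\nu_0$. A cell outside $\mathcal A$ contributes at most $w_j(t)$. A cell in $\mathcal A$ contributes at most $C\sqrt{\pi_{\max}w_j(t)}$, by Cauchy–Schwarz.

Now sum over $t\ge0$. The right side gives at least $V(\pi)/K$, since $\sum_t(\mathcal N-Kt)^+\ge\mathcal N^2/(2K)$. Each probe multiplies the mean of $\sqrt{w_j}$ by $\varphi(1/2)<1$. So the probed cells contribute at most $C\sqrt{\pi_{\max}}\sum_j\sqrt{\pi_j}\le C$ in total. ∎

**Lemma 2.** *Let $\Gamma$ have finite risk. Continue it after $\tau$ with the top-$K$ rule, and let $T=\inf\{t\ge\tau:Z(t)\ge L\}$. Then*
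$$\mathbf ET\le R(\Gamma)/c+C,\qquad\mathbf EU(T)\ge V(\pi)/K-C.$$

*Proof.* Let $p$ be the posterior at time $\tau$, and $\eta$ the posterior probability of error. Separating the declared cell from the others gives
$$\sum_mp_m\Big(L-\log\frac{p_m}{1-p_m}\Big)^+\le\log^+\frac\eta c+\eta(L+\log M)+2.$$
By (12) and Lemma 1(a), the conditional mean of $T-\tau$ is at most
$$C\big[1+\log^+(\eta/c)+\eta(M/K+\log M+L)\big].$$
For small $c_0$, (4) makes this at most $\eta/c+C$. Taking expectations proves the first bound.

At time $T$ the true cell has posterior probability at least $1-c\ge1/2$. By Lemma 1(a), the expected number of later misses under the true hypothesis is at most $2C(1+Mc)/K\le C$. Lemma 1(b) now gives the second bound. ∎

**Remark 1.** Lemma 2 and (10) give $\inf R\ge\epsilon c(M/K+\log M)$ for large $M$ under (4). Since $\inf R$ is nondecreasing in $c$, it is bounded below when (4) fails. For bounded $M$, the same follows from $\inf R\ge\min(c,1-\pi_{\max})$.

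**Lemma 3.** *Let $2\le K<M$ and $\delta=(M-K)/n$. Run the top-$K$ rule from $\pi$, and let $t_0$ be the first time that $\Phi\ge x_0$, for any $x_0$. Then*
$$\Omega(t_0)\le\Omega'+C\delta\,U(\infty)\mathbf 1\{K=M-1\},\qquad\text{where }\ \mathbf P_m(\Omega'>x)\le CM^Ce^{-\epsilon\delta x}.$$

*Proof.* Put $z_j=X_j-\bar X$, $s_j=\sinh\eta z_j$ and $\mathcal V=\sum_j\cosh\eta z_j$, where $\eta$ is a small constant times $\delta$. Consider a step at which a fraction $\alpha\ge1/n$ of the normal cells is probed, with indicators $\mathbf 1_j$. Taylor's formula bounds the drift of $\mathcal V$ by
$$-\eta b\,\Sigma+C\eta^2\sum_j(\mathbf 1_j+\alpha)(1+|s_j|),\qquad\Sigma=\sum_j(\mathbf 1_j-\alpha)s_j.$$
Let $z_*$ be the smallest probed $z_j$, and $s_*=\sinh\eta z_*$. The probed cells are the highest, so
$$\Sigma=\sum_j|\mathbf 1_j-\alpha|\,|s_j-s_*|\ge\frac{1-\alpha}2\sum_j(\mathbf 1_j+\alpha)|s_j-s_*|.$$
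If $z_*>0$, then $s_*-s_j\ge(z_*-z_j)s_*/(2z_*)$ whenever $z_j<z_*$. Since $\sum_jz_j=0$, this gives $\sum_j|s_j-s_*|\ge n|s_*|/2$. The case $z_*<0$ is symmetric. Therefore
$$\sum_j(\mathbf 1_j+\alpha)|s_j|\le5\sum_j(\mathbf 1_j+\alpha)|s_j-s_*|.$$

Call a step *exceptional* if it is a miss and $K=M-1$. At any other step $1-\alpha\ge\delta/2$, so the drift of $\mathcal V$ is at most $-\eta^2\mathcal V/n+Cn$. At an exceptional step it is at most $C\eta^2\mathcal V$.

Let $\omega=e^{\eta'(\Phi-x_0)}$, where $\eta'$ is a small constant times $\eta^2/n$. The change in $\omega$ adds at most $C\eta'\omega\mathcal V$ to the drift of $\omega\mathcal V$. So this drift is at most $Cn\omega$ at ordinary steps and $C\eta^2\omega\mathcal V$ at exceptional ones. Since $\Phi$ has drift at least $b/n$, (P1) gives $\mathbf E_m\sum_{t<t_0}\omega(t)\le CM^C$.

We may assume $t_0>0$, so that $\omega(0)\le1\le\omega(t_0)$. Optional stopping then gives
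$$\mathbf E_m\big[\mathcal V(t_0)\exp(-C\eta^2U(t_0)\mathbf 1\{K=M-1\})\big]\le CM^C.$$
Since $\mathcal V\ge e^{\eta\Omega}/2$, Markov's inequality completes the proof. ∎

*Normalization and restarts.* Adding a constant to all indices changes nothing. We call an initial state *normalized* if $\bar X(0)=0$, and we call $L'=L-\Phi(0)$ its *remaining threshold*. Then $Z(t)\ge L$ means $W(N(t))-\Lambda(t)\ge L'$. The state given by $\pi$ has $|L'-L|\le C$ and $\Omega(0)\le C$.

If $L'$ exceeds a given $L_1$, we *restart* at $t_0=\inf\{t:\Phi(t)\ge L-L_1\}$. Note that $t_0\le T_L$. By (P1), under any rule the new remaining threshold $L''\le L_1$ satisfies
$$\mathbf P_m(L_1-L''>x)\le CM^2e^{-\epsilon x}.\tag{13}$$

*Pushed walks.* The following device makes the noise independent of the control. Set $X_j(s)=X_j(0)$ for $s<0$, and define
$$Y_j(t)=\sup_{r\ge0}\Big[X_j(t-r)+\sum_{t-r<s\le t}\ell_j(s)\Big]=\max\{Y_j(t-1)+\ell_j(t),\,X_j(t)\}.\tag{14}$$
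Thus $Y_j\ge X_j$ receives noise at every step, and the selection rule can only push it upward.

**Lemma 4.** *For any rule and any $t$, given $W$ and the observations, the variables $Y_j(t)-X_j(t)$ are independent copies of $\sup_rS(r)$. Under the same conditioning, $|\max_jY_j(t)-\Lambda(t)|$ has an exponential tail.*

*Proof.* The first claim holds at $t=0$. A probe leaves $Y_j-X_j$ unchanged. Otherwise this difference undergoes Lindley's map $x\mapsto(x+\ell_j(t))^+$ with an unrevealed LLR, and that map preserves the law of $\sup S$.

The Cramér–Lundberg bounds [21] state that $\epsilon e^{-x}\le\mathbf P(\sup S>x)\le e^{-x}$ for $x\ge0$. Hence $\max_jY_j>\Lambda+x$ has conditional probability at most $e^{-x}$, and $\max_jY_j<\Lambda-x$ has conditional probability at most $\exp(-\epsilon e^x)$. ∎

### B. Proof of Theorem 1

Here $v\le\kappa b$. Since $\log\varphi$ is smooth and strongly convex on $[0,1]$, we have $\theta\ge\epsilon$ and $1-\theta\le CK/M$. Put
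$$y(t)=h(t)-vt,\qquad L_1=(M/K)\log^3M.$$
By definition, $0\le y(t)-y(t+1)\le v$. By (P3), $\mathbf E\sigma(x)$ changes by $O(1)$ when $x$ does.

**Lemma 5.** *(a) For $x,u\ge0$,*
$$\epsilon e^{-u}q_t(x)\le q_t(x+u)\le Ce^{-\theta u}q_t(x).$$
*The probability that $B_t$ crosses $x$ with overshoot above $u$ is at most $Ce^{-(1+\eta_0)u}q_t(x)$.*

*(b) $\log M-C\le h(t)\le\theta^{-1}\log M$. If $t\ge C\log M$, then $h(t)\ge\theta^{-1}\log M-C$.*

*(c) $\mathbf E\sigma(x)\ge x/I$ for all $x$, and $\mathbf E\sigma(x)\le J(x)+C$ for $x\ge0$. If $K\le M/\log M$ or $x\ge A\log M$, then $\mathbf E\sigma(x)\ge J(x)-C$.*

*Proof.* (a) After crossing $x$, the walk gains a further $u$ with probability at least $\mathbf P(\sup S>u)$. This gives the lower bound, for all real $x$.

The drift of $B_t$ is at most $-(1-\kappa)b$. So its expected number of visits to $(x-i-1,x-i]$ is at most $Cq_t(x-i-1)\le Ce^iq_t(x)$. By (2), a jump from there to above $x+u$ has probability at most $Ce^{-(1+\eta_0)(u+i)}$. Summing over $i\ge0$ gives the overshoot bound. The upper bound on $q_t(x+u)$ follows, because $e^{\theta B_t}$ is a supermartingale.

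(b) We have $\epsilon e^{-x}\le q_t(x)\le e^{-\theta x}$, which gives the first claim. Now tilt the increments by $e^{\theta(\ell+v)}$. The tilted walk $S(r)+vr$ has drift at least $\epsilon$. With probability at least $1/2$, it crosses $x$ within $C(1+x)$ steps and with overshoot at most $C$. Hence $q_t(x)\ge\epsilon e^{-\theta x}$ for $t\ge C(1+x)$, which gives the second claim.

(c) For the upper bound, replace $h$ by $\theta^{-1}\log M$ and use (P1) and Wald's identity. For the lower bounds, use $I\,\mathbf E\sigma\ge x+\mathbf Eh(\sigma)$ and (b). If $K\le M/\log M$, then $\theta^{-1}\log M\le\log M+C$. If $x\ge A\log M$ with $A$ large, then $\sigma\ge C\log M$ w.h.p. ∎

#### 1) The Lower Bound on the Bayes Risk

**Lemma 6.** *Let $M\ge M_0$ and $t\le\log^7M$. For any rule and any normalized initial state, $y(t)-\min_{s\le t}\Lambda(s)$ has an exponential tail, given $W$.*

*Proof.* Fix $1\le x\le\frac12\log M$, and put $H=h(t)-x$ and $q=q_t(H)$. By Lemma 5,
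$$H\ge\tfrac13\log M,\qquad\max(1,\epsilon e^{\theta x})\le Mq\le C\sqrt M.$$
Let $r^*$ be the first time that $B_t>H$, and $\mu_r=\mathbf P(r^*=r)$. Choose $r_0=\lceil C\log M\rceil$ so that $\sum_{r\le r_0}\mu_r\ge q/2$.

*Step 1: One pushed walk.* Let $\xi(s)$ be independent, distributed as $\ell+v\mathbf 1\{s\ge1\}$ under $f$. We realize $B_t(r)$ as the backward sum $\xi(t)+\dots+\xi(t-r+1)$. Let $z(s)$, $t-r_0\le s\le t$, satisfy $z(s)\ge z(s-1)+\xi(s)$, with $z(s)$ independent of the later $\xi$'s. Put $p(r,u)=\mathbf P(z(t-r)>u)$. We claim that for $4\le u\le H^2$,
$$\sum_{r\le r_0}\mu_r\,p(r,u)\le Ce^{-\epsilon\sqrt u}\,\big(q+p(0,H)\big).\tag{15}$$

The left side equals $\mathbf E[p(r^*,u);\,r^*\le r_0]$. Let $k=\sqrt u$, and let $r'\le r^*$ be the first time that $B_t>H-k$. Fix a small $\eta>0$ with $(1+\eta_0)(1-\eta)>1$. We discard two events.

- The event $\{r'<\infty,\ B_t(r')>H-\eta k\}$ has probability at most $Ce^{-(1+\eta_0)(1-\eta)k}e^kq$, by Lemma 5(a).
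- The event $\{r'+\eta u<r^*<\infty\}$ has probability at most $Ce^{k-\epsilon u}q$, because the walk must gain height over more than $\eta u$ steps.

Both probabilities are at most $Ce^{-\epsilon k}q$.

For small $\eta$, a sum of at most $\eta u$ increments is at least $-u/2$ with probability at least $1/2$. Hence $p(r^*,u)\le2p(r',k)$ on the remaining paths. On these paths $B_t(r')\le H-\eta k$, and from such a point the walk crosses $H$ with probability at most $e^{-\theta\eta k}$. Their contribution is therefore at most
$$2e^{-\theta\eta k}\,\mathbf E[p(r',k);\,r'\le r_0]\le2e^{-\theta\eta k}\,p(0,H).$$
For the last inequality, note that $\{r'=r\}$ is independent of $z(t-r)$, and that together with $z(t-r)>k$ it forces $z(t)>H$. This proves (15).

Let $\mathcal G=\sum_{r\le r_0}\mu_r\min(z(t-r)^+,H^2)$, so that $\mathcal G\le qH^2\le1$. Integrating (15) over $u$ gives $\mathbf E\mathcal G\le C_0(q+p(0,H))$ for some $C_0\ge1$. Since $e^w\le1+2w$ on $[0,1]$,
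$$\mathbf E\big[\mathbf 1\{z(t)\le H\}\,e^{\mathcal G/(2C_0)}\big]\le1-p(0,H)+\mathbf E\mathcal G/C_0\le1+q.\tag{16}$$

*Step 2: All cells together.* Write $\mathcal G/(2C_0)=\sum_s\psi_s(z(s))$, and define
$$F_t(z)=\mathbf 1\{z\le H\},\qquad F_{s-1}(z)=\mathbf E\sup_{z'\ge z+\xi(s)}e^{\psi_s(z')}F_s(z').$$
This is the dynamic program that maximizes the left side of (16). The suprema are monotone in $z$, so nearly optimal pushes can be chosen measurably. Hence $e^{\psi_{t-r_0}}F_{t-r_0}\le1+q$ everywhere.

Take $z_j(s)=Y_j(s)+vs^++A_0$ with $A_0=1+8C_0$, and let $\mathcal G_j$ be the corresponding sums. By (14), each $z_j$ is a pushed walk. The noises of different cells are independent, so
$$\prod_jF_s(z_j(s))\exp\Big(\sum_{u\le s}\psi_u(z_j(u))\Big)$$
is a supermartingale. Therefore
$$\mathbf E_m\Big[\mathbf 1\{\max_jz_j(t)\le H\}\,e^{\sum_j\mathcal G_j/(2C_0)}\Big]\le e^{nq}.$$

By (P2), w.h.p. $\bar X(s)\ge-vs-1$ for all $s\le t$, and all backward sums of at most $r_0$ increments exceed $-C\log M$. The first property gives $\sum_jz_j(s)\ge8C_0n$. The second shows that $\max_jz_j(t)\le H$ forces $z_j(s)\le H^2$ throughout the window. Together they give $\sum_j\mathcal G_j\ge4C_0nq$. Hence
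$$\mathbf P_m\big(\max_jY_j(t)\le y(t)-x-A_0\big)\le e^{-nq}+CM^{-20}\le Ce^{-\epsilon x}.$$

*Step 3: Conclusion.* By monotonicity, the last bound extends to $x\le2h(t)$ with a smaller $\epsilon$. For larger $x$, the event forces $\bar X(t)+vt\le-x/2$, and (P2) applies. Lemma 4 transfers the bound from $\max_jY_j(t)$ to $\Lambda(t)$. Finally, (11) gives $\mathbf P_m(\min_{s\le t}\Lambda(s)<u)\le2\mathbf P_m(\Lambda(t)<u+\log2)$. ∎

**Lemma 7.** *For any rule started from $\pi$, and any integrable stopping time $T$ with $Z(T)\ge L$,*
$$\mathbf E_mT\ge\mathbf E\sigma(L)+(1-CK/M)^+\,\mathbf E_mU(T)-C.$$

*Proof.* Note that $(a-b/n)/I\ge(1-CK/M)^+$.

*Case 1: $K\le M/\log M$ or $M\le M_0$.* Here $J(L)\le(L+\log n)/I+C$. Apply (10) with $\Phi(T)\ge L+\log n$, and use Lemma 5(c).

In the other cases $M>M_0$, $v\ge\epsilon/\log M$ and $L_1\le\log^4M$.

*Case 2: $L'\le L_1$.* We prove the bound for an arbitrary normalized state, with $\sigma=\sigma(L')$ in place of $\sigma(L)$. We first find $\zeta\ge0$ of bounded mean such that
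$$\Lambda(s)\ge y(\sigma)-Cv(s-\sigma)^+-\zeta\qquad\text{for all }s\ge0.\tag{17}$$
A Chernoff bound gives $\Lambda(s)\ge\bar X(s)\ge-3vs-\zeta'$ for all $s$, where $\zeta'$ has an exponential tail. By (P3), the event $\sigma>\log^5M$ has probability at most $Ce^{-\epsilon\log^5M}$. On it we take $\zeta=\zeta'+3v\sigma+h(\sigma)$.

Suppose that $\sigma\le\log^5M$. The same Chernoff bound gives (17) for $s\ge\log^6M$. For smaller $s$, condition on $W$ and apply Lemma 6 at the times $t_i=\sigma+i\lceil1/v\rceil\le\log^7M$. The variables $\zeta_i=y(t_i)-\min_{s\le t_i}\Lambda(s)$ have exponential tails, so $\sup_i(\zeta_i-i)^+$ has bounded mean. The first $i$ with $t_i\ge s$ satisfies $i\le v(s-\sigma)^++1$ and $y(t_i)\ge y(\sigma)-Ci$. This proves (17).

Let $k$ be either $N(T)$ or $T$. Given the array $(\ell_j(t))$ and the randomization, both are stopping times of $W$. On $\{k<\sigma\}$, (17) yields
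$$W(k)\ge W(N(T))-\beta_{N(T)}\ge L'+y(\sigma)-Cv(T-k)-\zeta-\beta_{N(T)}.$$
On the same event, the overshoot $W(\sigma)-L'-y(\sigma)$ has bounded mean, by (P1) applied to $W-y$. Wald's identity gives
$$a\,\mathbf E_m(\sigma-k)^+=\mathbf E_m[W(\sigma)-W(k);\,k<\sigma]\le C+Cv\,\mathbf E_m(T-k).$$
With $k=T$ we get $\mathbf E_mT\ge\mathbf E\sigma-C$. With $k=N(T)$ we get $\mathbf E_mT\ge\mathbf E\sigma+(1-Cv)\mathbf E_mU(T)-C$. Together these prove the bound.

*Case 3: $L'>L_1$.* Restart at $t_0$. Use (10) before $t_0$ and Case 2 after it. By (13), $L''\ge L_1/2$ w.h.p., and then $\mathbf E\sigma(L'')\ge J(L'')-C$. Otherwise this inequality fails by at most $C\log M$. Adding the two periods gives the bound with $J(L)$ in place of $\mathbf E\sigma(L)$, and Lemma 5(c) completes the proof. ∎

#### 2) The Upper Bound for the Proposed Policy

**Lemma 8.** *Under the top-$K$ rule started from $\pi$, $\ \mathbf E_mT_L\le\mathbf E\sigma(L)+\mathbf E_mU(\infty)+C$.*

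*Proof.* Take a normalized state. Put $\sigma=\sigma(L')$ and $\zeta=(\sup_{s\ge\sigma}\Lambda(s)-y(\sigma))^+$. Then $Z\ge L$ at the target's probe number $\sigma+\lceil2(\zeta+\beta_\sigma)/a\rceil$. By (11),
$$\mathbf E_mT_L\le\mathbf E\sigma+\mathbf E_mU(\infty)+C+C\,\mathbf E_m(\Lambda(\sigma)-y(\sigma))^+.\tag{18}$$

If $K=1$, then $y\ge\log M-C\ge\Lambda(0)-C$, and (11) bounds the last term. If $K\ge2$ and $M\le M_0$, run until $\Phi\ge L$. Then (10), (12) and Lemmas 1 and 3 give $\mathbf E_mT_L\le L/I+C$. We may therefore assume $M>M_0$ and $2\le K\le M-2$.

Write $\Omega=\Omega(0)$. We bound the last term of (18) in two situations:

- (i) $\Omega\le C$ and $L'\le L_1$;
- (ii) $\Omega\le\log^2M$ and $L_1/2\le L'\le L_1$.

W.h.p. $\sigma\le CL_1$, and in (ii) also $\sigma\ge\epsilon L_1$. Condition on such a path $W$, and put $t=\sigma$. Since $Kt\le CM\log^3M$, (P2) shows that w.h.p. $\bar X(s)\le-vs+1$ for all $s\le t$.

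*Step 1: Bounding $\lambda$.* Fix $x<-\Omega$. If $\lambda(s)>x$, then no cell has yet been probed at an index at most $x$. Hence $X_j(s)\ge x-O_j$, where $O_j$ is the undershoot of level $x$ by the walk formed from the successive observations of cell $j$.

These walks, extended if necessary, are independent. By (P1), each $O_j$ has an exponential tail. So the average of the $O_j$ is at most some constant $C_1$, with probability at least $1-e^{-n}$. For $x=-vs+C_1+2$, this contradicts the bound on $\bar X(s)$. Thus, w.h.p., for all $s\le t$,
$$\lambda(s)+vs\le C\qquad\text{if }vs>\Omega+C_1+2.$$
For the other $s$, we use $\lambda(s)\le\lambda(0)\le\Omega$ to get $\lambda(s)+vs\le2\Omega+C$.

*Step 2: Bounding $Y_j$.* If $j$ is probed at time $t-r$, the terms $r$ and $r+1$ in (14) coincide. So only two kinds of terms matter. Either $t-r\le0$, and then $X_j(t-r)\le\Omega$. Or $j$ is unprobed at time $t-r$, and then $X_j(t-r)\le\lambda(t-r-1)$.

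Let $B^j(r)=\sum_{t-r<s\le t}\ell_j(s)+v\min(r,t)$, which is a copy of $B_t$. By Step 1, each relevant term is at most $B^j(r)-vt+C$, plus $2\Omega$ when $v(t-r)\le\Omega+C$.

In (i), this extra amount is bounded. In (ii), it arises only for $r\ge t/2\ge\epsilon\log^3M$, where w.h.p. $B^j(r)\le-2\Omega$ for all $j$. In both situations, w.h.p.,
$$\max_jY_j(t)-y(t)\le\max_j\sup_rB^j(r)-h(t)+C.$$
The positive part of the right side has mean at most $C+n\int_0^\infty q_t(h(t)+u)\,du\le C$, by Lemma 5(a). Lemma 4 transfers this bound to $\Lambda(t)$. The excluded events contribute $O(1)$, since $(\sup_s\Lambda(s)+v\sigma)^+$ has $L^2$ norm $O(\log^3M)$.

*Step 3: Large thresholds.* Situation (i) proves the lemma when $L'\le L_1$. Otherwise restart at $t_0$. By (13) and Lemma 3, situation (ii) holds there except with probability $CM^Ce^{-\epsilon\log^2M}$.

Use (10) before $t_0$. After $t_0$, use (18) and Lemma 5(c) in situation (ii), and (12) otherwise. The total is at most $J(L)+\mathbf E_mU(\infty)+C$. Finally, $J(L)\le\mathbf E\sigma(L)+C$ by Lemma 5(c). ∎

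Averaging Lemma 8 over $m$ and using Lemma 1(a) gives the upper bound in (9). For the lower bound, apply Lemma 7 to the time $T$ of Lemma 2, average over $m$, and use $V(\pi)\le\gamma M$. The last assertion of Theorem 1 is Lemma 5(c). ∎

### C. Proof of Theorem 2

If $K=M$, there is only one selection rule, so $T_L\le T$ in Lemma 2 and the claim follows. By Theorem 1, we may otherwise assume $M/2<K<M$ and $M>M_0$. Put $d=M-K$, $\delta=d/n$ and $\xi_j(s)=\ell_j(s)+b$.

We compare every rule with an auxiliary convex control problem. A *control* is an adapted, integrable process $\Pi$ in $\mathbb R^n$ with nondecreasing coordinates and $\sum_j\Pi_j(s)\ge dbs$ for all $s\ge0$. Any filtration in which each $\xi(s)$ is independent of the past is allowed. Define
$$G(t)=\inf_\Pi\mathbf E\max_j\Big[\sum_{s=1}^t\xi_j(s)+\Pi_j(t)\Big].$$

**Lemma 9.** *(a) $G(t)$ is nondecreasing and $G(t)/t$ is nonincreasing. For $t\ge\log M$, $\ 0\le G(t)\le\delta bt+C\sqrt{t\log M}$.*

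*(b) Let $z(0)$ have equal coordinates, and let $z_j(s)=\max\{z_j(s-1)+\xi_j(s),\lambda'(s)\}$ for an adapted barrier $\lambda'(s)\ge-\infty$. If $\sum_j[z_j(s)-\sum_{u=1}^s\xi_j(u)]\le dbs$ for all $0\le s\le t$, then $\mathbf E\max_jz_j(t)\le G(t)$.*

*Proof.* (a) The maximum is a nonnegatively started submartingale, so $G$ is nonnegative and nondecreasing. The control $\Pi_j(s)=\delta bs$ gives the upper bound.

Let $t'>t$. Run a $t$-step control on a uniformly random $t$-subset of the steps $1,\dots,t'$, average over the subset, and multiply by $t'/t$. The result is a $t'$-step control, and the averaged noise is the full noise. Jensen's inequality gives $G(t')\le(t'/t)G(t)$.

(b) Let $\mathsf F(z,r)$ be obtained from $z$ by raising its lowest coordinates to a common value, at total cost $r$. This vector is majorized by every $z+p$ with $p\ge0$ and $\sum_jp_j=r$. It therefore minimizes every symmetric convex function over these vectors. Define
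$$\mathcal H_t(z)=\max_jz_j,\qquad\mathcal H_{s-1}(z)=\mathbf E\,\mathcal H_s\big(\mathsf F(z+\xi(s),db)\big).$$
By induction, these functions are symmetric and convex.

Any control dominates one that meets the budget with equality: subtract the mean at time $0$, and at each later time move toward $\Pi(s)$ just far enough. Along such a control, $\mathcal H_s$ is a submartingale that starts at or above $\mathcal H_0(0)$. So $G(t)\ge\mathcal H_0(0)$.

For the process in (b), let $r(s)\ge0$ be the unspent budget and $\hat z(s)=\mathsf F(z(s),r(s))$. Then $\hat z(0)=0$ and
$$\hat z(s)=\mathsf F\big(z(s-1)+\xi(s),\ r(s-1)+db\big).$$
This vector is majorized by $\mathsf F(\hat z(s-1)+\xi(s),db)$. Hence $\mathcal H_s(\hat z(s))$ is a supermartingale, and $\mathbf E\max_jz_j(t)\le\mathcal H_0(0)$. ∎

From now on, $L_1=A\delta^{-2}\log M$ with $A$ large. The constants $C'$, $C_1$, $C_2$, $C_3$ do not depend on $A$, while $C$ may. Lemma 9(a) gives
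$$0\le G(t')-G(t)\le C\log M\qquad\text{if }\ \log M\le t\le CL_1,\ \ 0\le t'-t\le C\sqrt{t\log M}.\tag{19}$$
Put $\Theta(x)=[x+G(\lceil x/I\rceil)]/(a+b)$.

**Lemma 10.** *Consider a normalized state with $\frac A2\log M\le L'\le2L_1$, and write $\Omega=\Omega(0)$.*

*(a) For any rule and any integrable stopping time $T$ with $Z(T)\ge L$, $\ \mathbf E_mT\ge\Theta(L')-C\log M$.*

*(b) Suppose that either (i) $\Omega\le\log\rho$, or (ii) $\Omega\le C_3\delta^{-1}\log M$, $L'\ge L_1/2$ and $\Phi(0)\ge L_1/2$. Then the top-$K$ rule satisfies*
$$\mathbf E_mT_L\le\Theta(L')+C\log M+C\,\mathbf E_mU(\infty).$$

*Proof.* The process $\Psi(t)=\max_jX_j(t)+bt+aU(t)$ is a submartingale with drift at most $CM$. For any integrable stopping time $T$, Wald's identity gives
$$(a+b)\,\mathbf E_mT=\mathbf E_m\big[W(N(T))-\max_jX_j(T)\big]+\mathbf E_m\Psi(T).\tag{20}$$
Exactly $ds-U(s)$ of the normal cells' LLRs at times $1,\dots,s$ are unrevealed. Hence
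$$\Big|\sum_j\Big[X_j(s)-\sum_{u=1}^s\ell_j(u)\Big]-b\,(ds-U(s))\Big|\le n\,\Xi(s),\tag{21}$$
where $n\Xi$ is the running absolute maximum of a martingale with at most $ds$ increments. For $s\le CL_1$, (P2) gives $\Xi(s)\le C\log M$, both in mean and w.h.p.

(a) Let $t=\lfloor L'/I-C_1\sqrt{L'\log M}\rfloor$. The drift of $\Phi$ is at most $I$, so $T\ge t$ w.h.p. if $C_1$ is large. Therefore
$$\mathbf E_m\Psi(T)\ge\mathbf E_m\Psi(T\wedge t)\ge\mathbf E_m\Psi(t)-C.$$
By (14) and (21), the process
$$\Pi_j(s)=Y_j(s)-\sum_{u=1}^s\ell_j(u)+\Xi(s)+bU(s)/n$$
is a control. With (3) and Lemma 4, this gives $G(t)\le\mathbf E_m\Psi(t)+C\log M$. The first term on the right of (20) is at least $L'$, and (19) completes the proof.

(b) Let $t=\lceil L'/I+C_2\sqrt{L'\log M}\rceil$ and $w=\sqrt{t\log M}$. For large $A$, we have $t\le2L'/I$ and $\Omega\le w$. W.h.p., the following hold up to time $t$:

- all LLRs and all differences $Y_j-X_j$ are at most $C'\log M$ in absolute value, and $\Xi\le C\log M$;
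- the martingale part of every index is at most $C'w$ in absolute value;
- in case (ii), no miss occurs.

The last item holds because a miss requires $Z\le0$, while $e^{-Z}$ is a martingale with $e^{-Z(0)}\le ne^{\Omega-L_1/2}$. We work on this event. Its complement contributes $O(1)$ to the expectations below by Cauchy–Schwarz, since the variables involved have $L^2$ norm $O(M^4)$.

*Step 1: The time after $t$.* While $X_i>X_j$, cell $i$ is probed whenever $j$ is, so $X_i-X_j$ has nonpositive drift. Hence all normal indices stay within $C'w$ of each other, and $X_j(s)\le-vs+C'w$. For large $C_2$, this gives $Z(t)\ge L-aU(t)$. By (12),
$$\mathbf E_m(T_L-t)^+\le C+C\,\mathbf E_mU(\infty).$$

*Step 2: Forgetting the initial state.* Put $s_0=0$ in case (i) and $s_0=\lfloor t/2\rfloor$ in case (ii). In case (ii), the ratio $\delta t/w\ge\sqrt{A/(2I)}$ is large, and Step 1 gives $\lambda(s_0)\le-\Omega$.

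In case (ii), every normal cell is also unprobed at some time in $(s_0,t]$. Indeed, some normal cell is unprobed at least $\delta t/2$ times in this interval. It would gain $b\delta t/2-C'w$ on a cell that is always probed, contradicting Step 1.

In both cases, $X_j(s)\ge\lambda(s-1)-C\log M$ for $s>s_0$. For a cell that has been probed, consider its last probe. For any other cell, use $X_j(s)\ge-\Omega$.

*Step 3: Comparison with $G$.* Let $\tilde Y_j(0)=-\Omega$ and
$$\tilde Y_j(s)=\max\{\tilde Y_j(s-1)+\ell_j(s),\ \lambda(s-1)\},$$
with the barrier omitted for $s\le s_0$. Considering the last time at which $j$ is unprobed gives $X_j(t)\le\tilde Y_j(t)+C$. By Step 2 and induction, $\tilde Y_j\le Y_j+C\log M$.

By (21), the process $z(s)=\tilde Y(s)+bs-C\log M$ therefore meets the budget of Lemma 9(b), for a suitable $C$. Off the good event, we remove the barrier from the first time it would violate the budget. Lemma 9(b) then gives
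$$\mathbf E_m\Psi(T_L\wedge t)\le\mathbf E_m\Psi(t)\le G(t)+C\log M+a\,\mathbf E_mU(\infty).$$

Apply (20) at $T_L\wedge t$. The first term on its right is at most $L'+C\log M$, because $\Lambda\le\max_jX_j+\log n$ and the overshoot of $Z$ is at most twice the largest absolute LLR. Step 1 and (19) complete the proof. ∎

Now let $T$ be the time in Lemma 2 for an arbitrary policy, and let $T_L$ and $U$ refer to the top-$K$ rule. We claim that
$$\mathbf E_mT_L\le\mathbf E_mT+C\log M+C\,\mathbf E_mU(\infty).\tag{22}$$
For $L'<\frac A2\log M$, this follows from (12). For $\frac A2\log M\le L'\le2L_1$, it follows from Lemma 10.

For $L'>2L_1$, restart each rule at its own $t_0$. By (13) and (19), w.h.p. $L''\ge L_1-C'\log M$ and $|\Theta(L'')-\Theta(L_1)|\le C\log M$. So (10) and Lemma 10(a) give
$$\mathbf E_mT\ge(L-L_1)/I+\Theta(L_1)-C\log M.$$

For the top-$K$ rule, Lemma 3 shows that case (ii) holds at $t_0$, for a suitable $C_3$, except with probability
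$$CM^{-20}+\mathbf P_m\big(U(\infty)>\delta^{-2}\log M\big).$$
On the exceptional event, (12) bounds the remaining time by the later misses plus $C(L_1+\Omega(t_0))$. By Lemma 3 and Markov's inequality, this contributes at most $C+C\,\mathbf E_mU(\infty)$. So (10) and Lemma 10(b) give
$$\mathbf E_mT_L\le(L-L_1)/I+\Theta(L_1)+C\log M+C\,\mathbf E_mU(\infty),$$
and (22) follows.

Average (22) over $m$. Since $\mathbf EU(\infty)\le\gamma M/K\le2\gamma$, Lemma 2 gives $R^*\le R(\Gamma)+Cc\log M$. ∎

### D. Proof of Proposition 1

Here $M$ is bounded. The drift of $\Phi$ lies in $[a,I^*]$, where $I^*=Kb/n$, and it equals $I^*$ when the target is not probed. Lemma 2 does not use (3), so $\inf R\ge c(L/I^*-C)$.

By [1, Lemma 7], under the DGF rule the last time at which the target's LLR sum is not strictly the largest has an exponential tail. So the number $U'$ of steps at which the target is not ranked first has bounded mean. At all other steps, the $K\le n-1$ highest normal cells are probed.

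Let $t_i$ be the first time that $\Phi\ge L+i$. Repeat the proof of Lemma 3 for the LLR sums, treating those $U'$ steps as exceptional. Each of them multiplies the mean of $\omega\mathcal V$ by at most a constant. We obtain $\Omega(t_i)\le\Omega_i'+CU'$, where the $\Omega'_i$ have uniform exponential tails.

Since $Z(t_i)\ge L+i-\Omega(t_i)-\log n$, the first $i$ with $Z(t_i)\ge L$ has bounded mean. For this $i$, (P1) gives $\mathbf E_m\Phi(t_i)\le L+C$. Wald's identity then yields $\mathbf E_mT_L\le L/I^*+C$. ∎
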